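\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Bcal}{\mathscr{B}}
\newcommand{\Fcal}{\mathscr{F}}
\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Ical}{\mathscr{I}}
\newcommand{\Jcal}{\mathscr{J}}
\newcommand{\Mcal}{\mathscr{M}}
\newcommand{\Ncal}{\mathscr{N}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Pcal}{\mathscr{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\len}{\operatorname{len}}
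\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{The optimal coefficient in Diophantine approximation with truncated counting functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasten bounded the proximity of a rational point of height $h$ to a fixed algebraic point by a multiple of $\exp((1+\epsilon)N\log\log N/\log N)\log h$, where $N$ is the truncated counting function of a divisor with linearly dependent components. We lower the coefficient of $\log h$ to $(1+\epsilon)N/\log N+O(1)$, which is best possible, at the price of an ineffective additive term depending only on $N$. The bound holds for the sum over any finite set of places, and it only requires the complement of the divisor to have positive first Betti number. The proof rests on Roth-type theorems for finitely generated subgroups of tori and abelian varieties.
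\end{abstract}

\maketitle

\section{Introduction}

\subsection{Proximity to a point and truncated counting functions}
Let $X$ be a smooth projective variety over $\Q$, let $D$ be a reduced effective divisor on $X$, and let $P$ be an algebraic point of $U=X-\supp(D)$. How close to $P$ can a rational point be if it meets $D$ at few primes? Motivated by Vojta's conjecture \cite{Vojta}, Pasten \cite{Pasten} proved the following. If the components of $D$ over $\Q$ are linearly dependent modulo linear equivalence, then outside a proper Zariski closed set
\begin{equation}\label{EqnPasten}
\lambda_{X,v}(P,x)<(\log^* h_X(\Ocal(D),x))\exp\left(\frac{(1+\epsilon)N}{\log^* N}\log^*_2N+O(1)\right).
\end{equation}
Here $N=N^{(1)}_X(D,x)$ is the truncated counting function, $\log^*s=\log\max\{e,s\}$, and $\log_2^*=\log^*\circ\log^*$. The logarithmic dependence on the height cannot be improved, so the question is the size of the factor that multiplies it.

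We determine this factor. By our main result, Theorem \ref{ThmMain},
\begin{equation}\label{EqnIntro}
\lambda_{X,v}(P,x)<(\log^* h_X(\Ocal(D),x))\left(\frac{(1+\epsilon)N}{\log^* N}+O(1)\right)+\Psi(N)
\end{equation}
for a suitable function $\Psi$, and $1+\epsilon$ cannot be replaced by $1-\epsilon$. We also replace the linear dependence hypothesis by a weaker topological one. As in Roth's theorem, the additive term is ineffective. Thus \eqref{EqnIntro} improves on \eqref{EqnPasten} when the height is large in terms of $N$; see Paragraph \ref{SecOpen} for what remains open.

We first state the results on algebraic groups that drive the proof, and then pass to arbitrary varieties.

\subsection{Approximation by finitely generated groups}
For each place $v\in M_\Q$ we embed $\Qbar$ in the completion $\C_v$ of $\overline{\Q_v}$. Number fields are subfields of $\Qbar$, and $h$ denotes an absolute logarithmic height. We put $\lambda_v(P,x)=\log^+(1/\mathrm{dist}_v(P,x))$, with distances taken from a projective embedding. For a finite set $T\subseteq M_\Q$ we put $\lambda_T=\sum_{v\in T}\lambda_v$.

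\begin{theorem}\label{ThmTori}
Let $K$ be a number field of degree $d$ and let $\Gamma\subseteq \Gm^t(K)$ be a finitely generated group of rank $r$. Let $T\subseteq M_\Q$ be finite and let $\nu>r/t+d+1$. Then every infinite set of solutions $\xi\in\Gamma-\{1\}$ of
$$
\lambda_T(1,\xi)\ge \nu\log^*h(\xi)
$$
has an infinite subset contained in a proper algebraic subgroup of $\Gm^t$. In particular, for $t=1$ there are only finitely many solutions.
\end{theorem}

\begin{theorem}\label{ThmAb}
Let $A$ be a geometrically simple abelian variety of dimension $g$ over a number field $k$. Let $K/k$ have degree $d$ and let $\Gamma\subseteq A(K)$ be a subgroup of rank $r$. Let $T\subseteq M_\Q$ be finite and let $\nu>[k:\Q](g(r+2g)+d/2)$. Then only finitely many $\xi\in\Gamma-\{0\}$ satisfy $\lambda_T(0,\xi)\ge\nu\log^*h(\xi)$.
\end{theorem}

The exponents depend neither on the heights of generators of $\Gamma$ nor on $T$, and the degree $d$ enters only additively. Applying Theorem \ref{ThmTori} with $t=1$ to $\xi=x/\alpha$ gives:

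\begin{corollary}\label{CoroLine}
Let $\alpha\ne0$ be algebraic of degree $d$, let $S$ be a set of $s$ primes, let $T\subseteq M_\Q$ be finite and let $\epsilon>0$. All but finitely many $S$-units $x\in\Q^\times$ satisfy
$$
\prod_{v\in T}\min\{1,|\alpha-x|_v\}>h(x)^{-(s+d+2+\epsilon)}.
$$
\end{corollary}

\subsection{Comparison with other bounds}
The estimates of Matveev \cite{Matveev} and Yu \cite{Yu}, on which \eqref{EqnPasten} is based, give an effective version of Corollary \ref{CoroLine} with an exponent of the form $C^s\prod_{p\in S}\log p$. For $\alpha=1$ the box principle shows that the exponent is at least $s-1$; compare Tijdeman \cite{Tijdeman}. The expectation that the rank governs such exponents goes back to Lang \cite{LangTori,Lang}.

On abelian varieties, inequalities of this kind come from the linear independence measures of Hirata-Kohno \cite{HK} and Gaudron \cite{Gaudron}; see Dogra \cite{Dogra} for $p$-adic proximity of rational points. There too the coefficient involves the heights of generators.

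The subexponential bounds towards the $abc$ conjecture in \cite{PastenInv,Pasten26} use the counting function of three points of $\Pro^1$, while the basic case of \eqref{EqnPasten} has only two. Proofs of Vojta's conjecture with truncation have recently been announced \cite{Alpoge,OpenAIVojta}. That conjecture bounds the height itself by $O(N+1)$, outside a proper closed set, when $D$ has normal crossings and $K_X+D$ is big. On tori and abelian varieties its error term $\epsilon h$ is far larger than the quantities studied here. We do not use these results.

\subsection{The main result}
Varieties over $\Q$ are assumed geometrically irreducible, and $D=0$ is allowed. Fix a projective model of $X$ over $\Z$. For $x\in U(\Q)$ let $S(x)$ be the set of primes modulo which $x$ lies in the closure of $D$, and put
$$
\omega(x)=\#S(x),\qquad N(x)=\sum_{p\in S(x)}\log p .
$$
Then $N(x)=N_X^{(1)}(D,x)+O(1)$. Let $h(x)$ be a height attached to an ample sheaf, let $q(X)=\dim H^0(X,\Omega_X^1)$, and let $b_1(U)=\dim H^1(U(\C),\Q)$. A \emph{unit} on $U$ is an invertible regular function on $U_{\Qbar}$.

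\begin{theorem}\label{ThmMain}
Suppose that $b_1(U)>0$ and let $P\in U(\Qbar)$. There are a proper Zariski closed set $Z\supseteq\supp(D)$ and a constant $c$ with the following property. For each finite $T\subseteq M_\Q$ there is a non-decreasing function $\Psi:\R_{\ge 0}\to\R$ such that all $x\in X(\Q)-Z$ satisfy
\begin{equation}\label{EqnMain}
\lambda_T(P,x)<(\omega(x)+c)\log^*h(x)+\Psi(N(x)).
\end{equation}
If $U$ has a non-constant unit, one can replace $h(x)$ by $h_X(\Ocal(D),x)$. If $q(X)>0$, one can replace the whole right side by $c\log^*h(x)+O(1)$.
\end{theorem}

The prime number theorem gives $\omega(x)\le(1+\epsilon)N(x)/\log^*N(x)+O_\epsilon(1)$, whence \eqref{EqnIntro}. The coefficient $\omega(x)+c$ is optimal up to the value of $c$: by Proposition \ref{PropSharp}, it cannot be replaced by $\omega(x)-2$ on $\Pro^1$.

\subsection{The topological hypothesis}
The hypothesis of \cite{Pasten} says that $U$ has a non-constant unit \emph{defined over $\Q$}. By Lemma \ref{LemmaBetti}, $b_1(U)>0$ holds exactly when $q(X)>0$ or $U$ has a non-constant unit over $\Qbar$. For instance, it suffices that the number of geometric components of $D$ exceed the Picard rank of $X$, even if $D$ is irreducible over $\Q$.

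The uniform inequality \eqref{EqnPasten} also extends to this setting. For $q(X)>0$ this is part of Theorem \ref{ThmMain}, and the remaining case is a direct adaptation of Pasten's argument.

\begin{proposition}\label{PropUniform}
If $U$ has a non-constant unit defined over a number field $k$, then \eqref{EqnPasten} holds outside a proper Zariski closed set, with $1+\epsilon$ replaced by $[k:\Q]+\epsilon$.
\end{proposition}

With a coefficient linear in $N$, it is enough that the Betti number be positive on a cover.

\begin{theorem}\label{ThmCover}
Suppose that $U_{\Qbar}$ has a connected finite \'etale cover $V$ with $b_1(V)>0$, and let $P\in U(\Qbar)$. There are a proper Zariski closed set $Z$ and a constant $c$ such that, for each $v\in M_\Q$ and a suitable function $\Psi$, all $x\in X(\Q)-Z$ satisfy
$$
\lambda_v(P,x)<c\,(N(x)+1)\log^*h(x)+\Psi(N(x)).
$$
\end{theorem}

An example is a Kummer surface with its sixteen exceptional curves. There $q(X)=0$ and the components of $D$ are numerically independent.

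\subsection{What is not proved}\label{SecOpen}
In the spirit of the conjectures of Lang and Waldschmidt \cite{Lang}, one would like \eqref{EqnMain} with $\Psi$ of linear growth. Slower growth is impossible (Section \ref{SecSharp}). We do not prove this, and our method gives no explicit $\Psi$ at all. In particular, in Pasten's setting we do not improve \eqref{EqnPasten} for points whose height is small in terms of $N$.

\subsection{About the proofs}
Our method comes from OpenAI's work on the irrationality exponent of $\pi$ \cite{OpenAIpi}. From it we take the use of one additive variable for each of many approximations with widely separated weights, the derivation of interpolation from an inequality on curves, the truncation of the logarithm, and the way the interpolation determinant is estimated. Behind these lie Dyson's lemma \cite{EV,Nakamaye}, Faltings' product theorem \cite{Faltings}, Philippon's multiplicity estimates \cite{Philippon} and Laurent's determinants \cite{Laurent}. No statement of \cite{OpenAIpi} is used.

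We run the method on a power of $\Gm$ or of an abelian variety, where the approximations define a foliation rather than the interpolation points. Two further features give the optimal coefficient. First, we interpolate on a Galois-stable set spread over many leaves, so that the degree of $P$ is added to the exponent instead of multiplying it. Second, we use a whole Galois module of units at once, which offsets the splitting of primes in their field of definition.

Section \ref{SecInt} contains the interpolation theorem and Section \ref{SecGroups} the proofs of Theorems \ref{ThmTori} and \ref{ThmAb}. The results on varieties are deduced in Section \ref{SecMain}.

\section{Preliminaries}

\subsection{Units and the first Betti number}

\begin{lemma}\label{LemmaBetti}
We have $b_1(U)>0$ if and only if $q(X)>0$ or $U$ has a non-constant unit. If $q(X)>0$, then $X_{\Qbar}$ has a non-constant morphism to a simple abelian variety.
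\end{lemma}
\begin{proof}
If $D$ has $e$ geometric components, there is an exact sequence
$$
0\to H^1(X(\C),\Q)\to H^1(U(\C),\Q)\to\Q^e\to H^2(X(\C),\Q)
$$
whose last map is the cycle class. The divisor of a non-constant unit is a non-zero element of its kernel. If $q(X)=0$, the Picard group injects into $H^2(X(\C),\Z)$, so each element of the kernel has a principal multiple. For the last assertion, compose the Albanese map with a projection onto a simple quotient.
\end{proof}

\subsection{Algebraic groups}\label{SecA}
Let $A$ be either $\Gm\subseteq\Pro^1$ over $k=\Q$, or a geometrically simple abelian variety over a number field $k$, embedded by a symmetric very ample sheaf. Put $\varrho=1$ in the first case and $\varrho=2$ in the second, and let $g=\dim A$. We write $A$ additively, and $\|\cdot\|$ is the maximum norm.

Fix local parameters $\zeta=(\zeta_1,\dots,\zeta_g)$ at the origin, defined over $k$. Let $\bx(\zeta)$ be the expansion of the projective coordinates, with one coordinate normalized to $1$. Let $z=\ell(\zeta)=\zeta+\cdots$ be the formal logarithm, and let $\varpi=dz_1$, a non-zero invariant form. We use the following standard facts; see \cite{Serre}.

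\begin{itemize}
\item[(A1)] For each place $v$ of $k$ there is $C_v\ge1$, equal to $1$ for almost all $v$, such that the coefficient of $\zeta^\kappa$ in $\bx$ and in each $\partial\ell/\partial\zeta_j$ has norm at most $C_v^{|\kappa|+1}$. (These are expansions of rational functions regular at the origin.)

\item[(A2)] There are finitely many tuples of bihomogeneous forms over $k$, of a common bidegree $(c_0,c_0)$, such that for each $p\in A$ one of them is non-zero at $(p,0)$ and represents the addition near that point.

\item[(A3)] On a finitely generated group $\Gamma\subseteq A(\Qbar)$ we have $h=|\cdot|^\varrho+O(1)$ for a norm $|\cdot|$ on $\Gamma\otimes\R$.

\item[(A4)] For $v=\infty$, the exponential map has entire homogeneous coordinates $\Theta(z)$ with $\log\|\Theta(z)\|=O(1+\|z\|^\varrho)$. For finite $v$ there is $R_v>0$ such that $\Theta(z)=\bx(\ell^{-1}(z))$ converges and is bounded on $\|z\|\le R_v$, where it defines an injective homomorphism $\exp$.

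\item[(A5)] If $\varphi$ is a non-constant morphism from an irreducible complex variety to $A$, then $\varphi^*\varpi$ is not the differential of a rational function. In particular it is not zero.
\end{itemize}
To see (A5), restrict to a general curve. For $\Gm$ the form has a non-zero residue. For a simple abelian variety it is regular, and it is non-zero because the image of the curve generates $A$.

A \emph{$v$-logarithm} of a point $\gamma$ in a power of $A$ is a vector $u$ over $\C_v$ with $\exp u=\gamma$, subject to $\|u\|\le R_v/20$ if $v$ is finite. A point near the origin has a $v$-logarithm whose norm is comparable to its distance from the origin.

\subsection{Multiplicities}
Let $V$ be an irreducible component, of codimension $c$, of the zero set of an ideal sheaf $\Ical$ on a smooth complex variety. Write $\len_V\Ical$ for the length of $\Ocal/\Ical$ at the generic point of $V$. The following bounds are well known \cite{Philippon,Faltings}.

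\begin{lemma}\label{LemmaMult}
\begin{itemize}
\item[(i)] Let $\delta_1,\dots,\delta_c$ be commuting vector fields that give a basis of the normal space of $V$ at its generic point. If $\delta^\beta\Ical$ vanishes on $V$ whenever $0\le\beta_j\le e_j$ for all $j$, then $\len_V\Ical\ge e_1\cdots e_c$.
\item[(ii)] Suppose that the ambient variety is projective, and let $\Fcal,\Fcal_1,\dots,\Fcal_{\dim V}$ be globally generated line sheaves. If global sections of $\Fcal$ generate $\Ical$ at the generic point of $V$, then
$$
(\len_V\Ical)\,(V\cdot\Fcal_1\cdots\Fcal_{\dim V})\le(\Fcal^c\cdot\Fcal_1\cdots\Fcal_{\dim V}).
$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) In the local ring at $V$, choose generators $s_1,\dots,s_c$ of the maximal ideal $\mathfrak p$ such that $(\delta_is_j)$ is the identity matrix modulo $\mathfrak p$. List the multi-indices as $\beta^1,\beta^2,\dots$ by non-decreasing total degree. By Leibniz's rule, the conditions $\delta^{\beta^1}f,\dots,\delta^{\beta^l}f\in\mathfrak p$ define an ideal $I_l\supseteq\Ical$. These ideals decrease strictly, since $s^{\beta^l}\in I_{l-1}-I_l$.

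(ii) Cut successively by $c$ general linear combinations of the sections, discarding at each stage the components that do not contain $V$. Discarding does not increase the intersection numbers. The result is $V$, with multiplicity the colength of a complete intersection ideal contained in $\Ical$.
\end{proof}

\subsection{Linear forms in logarithms}
The following consequence of \cite[Theorem 4.2.1]{EG} is needed only for Proposition \ref{PropUniform}.

\begin{lemma}\label{LemmaEG}
Given a number field $K$, $\alpha\in K^\times$ and $v\in M_\Q$, there is a constant $C$ with the following property. If $n\ge 1$, if $\pi_1,\dots,\pi_n\in K^\times$ have infinite order, and if $\xi\ne\alpha$ lies in the group generated by them and the roots of unity of $K$, then
$$
-\log|\alpha-\xi|_v<C^n(\log^*h(\xi))\prod_{j}\max\{1,h(\pi_j)\}.
$$
\end{lemma}

\section{Interpolation}\label{SecInt}

\subsection{The statement}
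In this section we work over $\C$. Let $G=A^r$ with $r\ge1$, and let $n=gr$. Let $\overline G$ be the closure of $G$ in the product of projective spaces, and let $\Mcal=\Ocal(1,\dots,1)$ on $\overline G$. For $b\in\Z^r$ let $L_b$ be the linear form on $\operatorname{Lie}G=(\operatorname{Lie}A)^r$ sending $(u_1,\dots,u_r)$ to the first coordinate of $\sum_jb_ju_j$. The invariant form $dL_b$ is the pull-back of $\varpi$ by the homomorphism $G\to A$ defined by $b$.

Let $m\ge r$ and let $b_1,\dots,b_m\in\Z^r$ be \emph{in general position}, meaning that any $r$ of them are linearly independent. Put $L_i=L_{b_i}$. Let $w_1,\dots,w_m$ be positive integers and let $\sigma,\tau,\theta$ be positive rationals. Let $Y_1,\dots,Y_m$ be the coordinates of $\Aff^m$. At a point $(p,Y^0)$ of $G\times\Aff^m$ we use the local coordinates $(z,y)$ given by
$$
(z,y)\mapsto\bigl(p+\exp z,\ (Y_i^0+L_i(z)+y_i)_i\bigr).
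$$
The monomial $z^\kappa y^\beta$ has \emph{weight} $|\kappa|/\tau+w\cdot\beta/\theta$. The \emph{order} of a function, or of a section of a line sheaf, is the least weight occurring in its expansion.

The coordinate derivations are the global commuting vector fields
$$
D_j=\frac{\partial}{\partial z_j}+\sum_i\frac{\partial L_i}{\partial z_j}\frac{\partial}{\partial Y_i}\quad(1\le j\le n),\qquad \partial_i=\frac{\partial}{\partial Y_i}\quad(1\le i\le m),
$$
where $\partial/\partial z_j$ stands for an invariant field on $G$. We put $\wt D_j=1/\tau$ and $\wt\partial_i=w_i/\theta$.

For sufficiently divisible $H$, let $\Pcal(H)$ be the span of the monomials $f\,Y^\alpha$, where $f$ has degree $\sigma H$ in each of the $r$ sets of projective coordinates and $w\cdot\alpha\le H$.

\begin{theorem}\label{ThmInt}
Let $\Sigma\subseteq G$ be finite and put $\eta=1/(n+m)$. Assume that
\begin{equation}\label{EqnHyp}
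(1+\eta)\theta\le1,\qquad \tau/\sigma>nc_0(\Mcal^n)\eta^{-2},\qquad 9\,\#\Sigma\,(\tau/\sigma)^n\theta^{m-r}\le1 .
\end{equation}
There is $C>1$, depending only on $A,r,m,\sigma,\tau,\theta$, with the following property. If $w_1\ge C$ and $w_{i+1}\ge Cw_i$ for all $i<m$, then for all sufficiently large and divisible $H$, the space $\Pcal(H)$ surjects onto the direct sum of the spaces of expansions of weight $<H$ at the points of $\Sigma\times\{0\}$.
\end{theorem}

\subsection{An inequality on curves}
Let $\mathcal C\subseteq G\times\Aff^m$ be an irreducible curve with smooth projective model $\widetilde{\mathcal C}$. For $Q\in\widetilde{\mathcal C}$ put
$$
\pi_Q=\max\{0,\ \max_i(-\ord_QY_i)/w_i\}.
$$
If $Q$ lies above $\Sigma\times\{0\}$, put
$$
\mu_Q=\min\{\min_j\tau\ord_Qz_j,\ \min_i(\theta/w_i)\ord_Qy_i\},
$$
and put $\mu_Q=0$ otherwise. A function of order at least $e$ at the image of $Q$ vanishes at $Q$ with multiplicity at least $e\mu_Q$. Define
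$$
\deg\mathcal C=\sigma\deg_{\widetilde{\mathcal C}}\Mcal+\sum_Q\pi_Q,\qquad \mu(\mathcal C)=\sum_Q\mu_Q .
$$

\begin{lemma}\label{LemmaCurve}
Under the hypotheses of Theorem \ref{ThmInt}, with $C$ large enough, every such curve satisfies $(1+\eta)\mu(\mathcal C)\le\deg\mathcal C$.
\end{lemma}

\begin{proof}
Suppose that $(1+\eta)\mu(\mathcal C)>\deg\mathcal C$. Then $\mathcal C$ meets $\Sigma\times\{0\}$.

\emph{Step 1: discarding variables.} Let $J$ be the set of $i$ such that $dL_i$ does not vanish identically on $\mathcal C$. If $i\notin J$, then $y_i=Y_i$ on every branch through $\Sigma\times\{0\}$. If such a $Y_i$ were not identically zero on $\mathcal C$, comparing its zeros and poles would give $\mu(\mathcal C)\le\theta\deg\mathcal C$, which is excluded by \eqref{EqnHyp}. So we may regard $\mathcal C$ as a curve in $G\times\Aff^J$, with the same values of $\deg$ and $\mu$.

The projection of $\mathcal C$ to $G$ is not constant, for otherwise $J$ would be empty and $\mathcal C$ would be a point. By (A5) and general position, fewer than $r$ of the $dL_i$ vanish on $\mathcal C$. Thus $m'=\#J>m-r$. We work on $G\times\Aff^J$ from now on.

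\emph{Step 2: an auxiliary section.} As $H\to\infty$, the restriction of $\Pcal(H)$ to $G\times\Aff^J$ has dimension at least
$$
(1+o(1))\frac{\sigma^nH^{n+m'}}{n!\,m'!\prod_{i\in J}w_i}.
$$
The number of monomials of weight $<(1+2\eta)H$ is
$$
(1+o(1))\frac{\tau^n\theta^{m'}((1+2\eta)H)^{n+m'}}{(n+m')!\prod_{i\in J}w_i}.
$$
Since $(1+2\eta)^{n+m}<9$, condition \eqref{EqnHyp} gives a large divisible $H$ and a section $F\ne0$ in this space of order at least $(1+2\eta)H$ at every point of $\Sigma\times\{0\}$.

We claim that $F$ has order $>\eta H$ everywhere on $\mathcal C$. Otherwise, let $\delta$ be a monomial in the $D_j,\partial_i$ of least weight such that $\delta F$ is not identically zero on $\mathcal C$; then $\wt\delta\le\eta H$. By minimality and Leibniz's rule, $\delta F$ defines a rational section of $\Mcal^{\sigma H}$ on $\widetilde{\mathcal C}$, independently of local trivializations.

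Locally on $\overline G$, the section $F$ is a polynomial in $Y$ of weighted degree at most $H$ with regular coefficients. Our derivations preserve this property, because invariant fields are regular on $\overline G$. Hence $\ord_Q\delta F\ge(1+\eta)H\mu_Q-H\pi_Q$ for all $Q$. Summing over $Q$ gives $\deg\mathcal C\ge(1+\eta)\mu(\mathcal C)$, a contradiction. This proves the claim.

\emph{Step 3: a component of high multiplicity.} For $0\le l\le n+m$ let $Z_l$ be the locus where $F$ has order $>l\eta^2H$. These are proper closed sets containing $\mathcal C$. Choose components $V_l$ of $Z_l$ with $\mathcal C\subseteq V_{n+m}\subseteq\dots\subseteq V_0$. For dimension reasons, $V_l=V_{l+1}$ for some $l$. Call this variety $V$. Let $c$ be its codimension and let $\Ncal$ be its normal space at the generic point.

Let $\Ical$ be generated by the derivatives of $F$ of weight at most $l\eta^2H$. Derivatives of weight at most $\eta^2H$ of elements of $\Ical$ vanish on $V$. So for every subset $\Bcal$ of the $D_j,\partial_i$ that gives a basis of $\Ncal$, Lemma \ref{LemmaMult}(i) yields
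\begin{equation}\label{EqnLower}
\len_V\Ical\ge\prod_{\delta\in\Bcal}\frac{\eta^2H}{c\,\wt\delta}.
\end{equation}

Let $\Ncal_0\subseteq\Ncal$ be spanned by the $\partial_i$. Among the sets $I\subseteq J$ for which $(\partial_i)_{i\in I}$ is a basis of $\Ncal_0$, choose one with $\prod_{i\in I}w_i$ maximal. The projection of $V$ to $G$ has codimension $a=c-\#I$, and the $Y_i$ with $i\in J-I$ form a transcendence basis of $V$ over this projection. Therefore, on $\overline G\times(\Pro^1)^J$,
$$
\Bigl(\overline V\cdot\Mcal^{n-a}\cdot\prod_{i\in J-I}\Ocal_i(1)\Bigr)\ge1 .
$$
Expand the translate of $F$ by $(\exp z,L(z)+y)$ in powers of $z,y$, using addition laws (A2) valid at the generic point of $V$. The coefficients of weight at most $l\eta^2H$ generate $\Ical$ at that point. They have degree $c_0\sigma H$ in each set of projective coordinates and degree at most $H/w_i$ in $Y_i$. Thus Lemma \ref{LemmaMult}(ii) yields
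\begin{equation}\label{EqnUpper}
\len_V\Ical\le\frac{c!}{a!}(\Mcal^n)(c_0\sigma H)^a\prod_{i\in I}\frac{H}{w_i}.
\end{equation}

If $I$ were empty, then $1\le c=a\le n$ and $\Bcal$ would consist of fields $D_j$. Then \eqref{EqnLower} and \eqref{EqnUpper} would contradict the second condition in \eqref{EqnHyp}. So $I\neq\emptyset$. In general the powers of $H$ cancel, and we obtain $C=C(A,r,m,\sigma,\tau,\theta)>1$ such that every basis $\Bcal$ satisfies
\begin{equation}\label{EqnCompare}
\prod_{i\in I}w_i<C\prod_{\partial_i\in\Bcal}w_i .
\end{equation}

\emph{Step 4: separation of the weights.} Complete $(\partial_i)_{i\in I}$ to a basis of $\Ncal$ using fields $D_j$, and fix $i_0\in I$. We cannot exchange $\partial_{i_0}$ for some $D_j$ in this basis, since \eqref{EqnCompare} would give $w_{i_0}<C$. Nor can we exchange it for some $\partial_i$ with $i\notin I$: the choice of $I$ would give $w_i\le w_{i_0}$, hence $Cw_i\le w_{i_0}$, again contrary to \eqref{EqnCompare}.

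So $\partial_{i_0}$ is not in the span, in $\Ncal$, of all the other fields. This means that the dual form $dY_{i_0}-dL_{i_0}$ vanishes on $V$. By (A5), the homomorphism $G\to A$ defined by $b_{i_0}$ is constant on $V$, hence on $\mathcal C$. This contradicts $i_0\in J$.
\end{proof}

\subsection{From curves to interpolation}

\begin{proof}[Proof of Theorem \ref{ThmInt}]
Choose $H_0$ such that $\sigma H_0$, $\tau H_0$, $H_0/w_i$ and $\theta H_0/w_i$ are positive integers. The monomials of $\Pcal(H_0)$ embed $G\times\Aff^m$ in a projective space. Let $\mathcal Y$ be the closure of the image. Let $\Jcal$ be the ideal sheaf of functions of order at least $H_0$ at the points of $\Sigma\times\{0\}$. On the blow-up of $\Jcal$, let $E$ be the exceptional divisor and let $\Hcal$ be the pull-back of the hyperplane class.

The strict transform of a curve $\mathcal C$ as above has intersection numbers $H_0\deg\mathcal C$ with $\Hcal$ and $H_0\mu(\mathcal C)$ with $E$. Curves in the boundary of $\mathcal Y$ do not meet $E$, and $-E$ is positive on curves contained in $E$. By Lemma \ref{LemmaCurve}, $\Hcal-(1+\eta)E$ is nef. Since $\Hcal-\epsilon E$ is ample for small $\epsilon>0$, the class $\Hcal-E$ is ample.

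For large $l$, the cohomology of $l(\Hcal-E)$ equals that of $\Jcal^l(l)$ on $\mathcal Y$ \cite[Lemma 5.4.24]{Lazarsfeld}. By Serre vanishing, the forms of degree $l$ therefore surject onto $(\Ocal_{\mathcal Y}/\Jcal^l)(l)$ for large $l$. These forms restrict to elements of $\Pcal(lH_0)$, and elements of $\Jcal^l$ have order at least $lH_0$.
\end{proof}

\section{The case of tori and abelian varieties}\label{SecGroups}

\subsection{The determinant}
We keep the notation $G=A^r$ and $n=gr$, and put $d_0=[k:\Q]$.

\begin{proposition}\label{PropKey}
Let $K/k$ have degree $d$ and let $\gamma^{(1)},\dots,\gamma^{(t)}\in G(K)$ be linearly independent over $\Z$. For each $v$ in a finite set $T\subseteq M_\Q$, let $u_v^{(l)}$ be a $v$-logarithm of $\gamma^{(l)}$ and let $\nu_v>0$. Assume that
$$
\nu:=\sum_{v\in T}\nu_v>d_0\left(\frac{\varrho n}{t}+d\right).
$$
Then there is no infinite sequence of vectors $b_i\in\Z^r$ in general position, with integers $w_i\to\infty$, such that
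$$
\|b_i\|\le e^{w_i}\quad\text{and}\quad |L_{b_i}(u_v^{(l)})|_v\le e^{-\nu_vw_i}\qquad\text{for all } i,\ l \text{ and } v\in T.
$$
\end{proposition}

\begin{proof}
Suppose that there is such a sequence. Let $K'$ be the Galois closure of $K/k$. If $A$ is an abelian variety, its groups of points over local fields are compact. In that case we multiply all $\gamma^{(l)}$ and $u_v^{(l)}$ by a positive integer, so that every conjugate of $\gamma^{(l)}$ over $k$ has a $v$-logarithm for every $v\in T$. The hypotheses persist after slightly decreasing the $\nu_v$ and dropping finitely many terms.

\emph{Step 1: parameters.} Put $\mu=\varrho n/t+d$ and fix $\mu<\mu_1<\mu_2<\nu/d_0$. For $\theta'=\theta^{1-1/\mu_2}$, the ratio $(\theta'-\theta)/(1-\theta)$ tends to $1/\mu_2$ as $\theta\to1$. So we can fix a rational $\theta\in(1/2,1)$ with
\begin{equation}\label{EqnGap}
\nu(\theta'-\theta)>d_0(1-\theta).
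\end{equation}
Implied constants below may depend on the data fixed so far, but not on $m$, $b_i$, $w_i$ or $H$. For a large integer $m$ put
$$
B=\lceil\theta^{-m/(t\mu_1)}\rceil,\qquad\tau=m^{-2},\qquad\sigma=\tau B^{-\varrho},\qquad
\Sigma=\Bigl\{\sum_{l,\iota}s_{l\iota}\,\iota(\gamma^{(l)}):\ 0\le s_{l\iota}<B\Bigr\},
$$
where the $s_{l\iota}$ are integers and $\iota$ runs over the $k$-embeddings of $K$. The set $\Sigma$ is Galois-stable over $k$, and its points have height $O(B^\varrho)$ by (A3).

The number $B$ grows exponentially with $m$, and
$$
\#\Sigma\,(\tau/\sigma)^n\le B^{t\mu}=O(\theta^{-m\mu/\mu_1}).
$$
So \eqref{EqnHyp} holds for large $m$. Since $\mu_1<\mu_2$, we also have for large $m$
\begin{equation}\label{EqnFew}
B^{-t}(\theta'/\theta)^m\bigl(\nu(n+m)/\tau\bigr)^n<1/m .
\end{equation}
Select $m$ terms of the sequence, renumbered $1,\dots,m$, with weights separated as in Theorem \ref{ThmInt} and with $w_1\ge m\log B$. Finally take $H$ large and divisible in terms of all these choices.

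\emph{Step 2: a non-zero determinant.} For $p\in\Sigma$ let $\mathbf p_1,\dots,\mathbf p_r$ be the coordinate vectors of its components, each with first non-zero entry $1$. Substitute $\mathbf p_j$ and $\bx$ in the first addition law of (A2) that applies. This gives homogeneous coordinates $\bx_p(\zeta)$ for $p+\exp\ell(\zeta)$, where now $\zeta$ has $n$ entries and $\ell$ is applied factor by factor.

Let $L_i^*(\zeta)$ be the sum of the terms of $L_i(\ell(\zeta))$ of degree at most $\tau w_i/\theta$. Form a matrix whose columns are indexed by the monomials $F=fY^\alpha$ of $\Pcal(H)$, and whose rows are indexed by the triples $(p,\kappa,\beta)$ with $p\in\Sigma$ and $|\kappa|/\tau+w\cdot\beta/\theta<H$. The entry is the coefficient of $\zeta^\kappa (y^*)^\beta$ in $F(\bx_p(\zeta),L^*(\zeta)+y^*)$.

The substitution
\begin{equation}\label{EqnSubst}
z=\ell(\zeta),\qquad y_i=y_i^*+L_i^*(\zeta)-L_i(\ell(\zeta))
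\end{equation}
changes each variable by terms of strictly larger weight. Hence it acts unipotently on expansions of weight $<H$. By Theorem \ref{ThmInt}, the rows are linearly independent. Their number is
$$
M=(1+o(1))\,\#\Sigma\,\frac{\tau^n\theta^mH^{n+m}}{(n+m)!\,w_1\cdots w_m}\qquad(H\to\infty).
$$
Choose $M$ columns with determinant $\Delta\ne0$. We have $\Delta\in K'$. Conjugation over $k$ permutes the rows, so $\Delta^2\in k$.

Each barycentric coordinate of an $(n+m)$-simplex has mean $1/(n+m+1)$. So the mean of $w\cdot\beta$ over the rows is $(1+o(1))\theta Hm/(n+m+1)$, and
\begin{equation}\label{EqnW}
W:=\sum_{\text{columns}}w\cdot\alpha-\sum_{\text{rows}}w\cdot\beta\le MH\bigl(1-\theta+O(1/m)\bigr).
\end{equation}

\emph{Step 3: all places.} Let $v$ be a place of $K'$, with $|\cdot|_v$ extending a standard absolute value of $\Q$. Put $n_v=[K'_v:\Q_v]/[K':\Q]$. Let $\varepsilon_v=1$ if $v$ is archimedean and $\varepsilon_v=0$ otherwise.

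An entry of $\Delta$ vanishes unless $\alpha\ge\beta$, and then it is the coefficient of $\zeta^\kappa$ in
$$
\binom{\alpha}{\beta}f(\bx_p(\zeta))\prod_iL_i^*(\zeta)^{\alpha_i-\beta_i}.
$$
The denominators introduced by integration in $L_i^*$ divide $q_i=\operatorname{lcm}\{j:1\le j\le\tau w_i/\theta\}$, and $\log q_i=O(\tau w_i)$. Moreover $|\kappa|\le\tau H$, $|\alpha|\le H/w_1$ and $\alpha_i\le H/w_i$. By (A1) and Cauchy's inequality, the entry has absolute value at most $\exp(H\phi_v(p)+\varepsilon_vw\cdot(\alpha-\beta))$, where
$$
\phi_v(p)=c_0\sigma\sum_j\log\|\mathbf p_j\|_v+c_v\Bigl(\sigma+\tau+\frac1{w_1}\Bigr)+\sum_i\frac{\log^+|q_i^{-1}|_v}{w_i}\ge0 .
$$
Here the $c_v\ge 0$ depend only on $A$ and $r$, and almost all are zero. We have
$$
\sum_vn_v\phi_v(p)=O(\sigma B^\varrho+m\tau+1/w_1)=O(1/m).
$$
Expanding the determinant and using $\log M=o(H)$, we get
\begin{equation}\label{EqnAll}
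\sum_vn_v\max\{0,\ \log|\Delta|_v-\varepsilon_vW\}=O(MH/m).
\end{equation}

\emph{Step 4: the places of $T$.} Fix $v\in T$. We shall show that
\begin{equation}\label{EqnSmall}
\log|\Delta|_v-\varepsilon_vW\le-MH\bigl(\nu_v(\theta'-\theta)-O(1/m)\bigr).
\end{equation}

Partition $\Sigma$ into classes modulo the group generated by $\gamma^{(1)},\dots,\gamma^{(t)}$, and choose a base point $p_0$ in each class. Varying the $s_{l\iota}$ with $\iota$ the identity shows that each class has at least $B^t$ elements. So there are at most $B^{-t}\#\Sigma$ classes. A point $p$ in the class of $p_0$ is $p_0+\sum_la_l\gamma^{(l)}$ with $a_l=O(B)$, as one sees by applying fixed linear functionals dual to the $\gamma^{(l)}$. Thus $p=p_0+\exp u$, where $u=\sum_la_lu_v^{(l)}$ satisfies
\begin{equation}\label{Eqnu}
\|u\|\le R/20,\qquad |L_i(u)|_v\le O(B)\,e^{-\nu_vw_i}.
\end{equation}
Here $R$ is a suitable constant multiple of $B$ if $v=\infty$, and $R=R_v$ otherwise.

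On $\|z\|\le R$ the point $p_0+\exp z$ has analytic homogeneous coordinates $\Theta_{p_0}(z)$ whose norm, in each of the $r$ factors, has logarithm $O(B^\varrho)$ in absolute value. In a factor $\Gm$ take $(1,p_{0}e^{z})$. In an abelian factor take $\Theta(z_0+z)$ with $z_0$ a bounded $v$-logarithm of $p_0$, and use (A4). For each column $F=fY^\alpha$ write
$$
F(\Theta_{p_0}(z),L(z)+y)=\sum_{\kappa',\beta'}c_F(p_0,\kappa',\beta')\,z^{\kappa'}y^{\beta'}.
$$
Only indices with $w\cdot\beta'\le H$ occur. Note that $\sigma B^\varrho=m^{-2}$ and $O(B)^{H/w_1}=e^{O(H/m)}$. Cauchy's inequality on $\|z\|\le R$, $|y_i|_v\le e^{\varepsilon_vw_i}$ therefore gives
\begin{equation}\label{EqnCauchy}
|c_F(p_0,\kappa',\beta')|_v\le R^{-|\kappa'|}\exp\bigl(\varepsilon_vw\cdot(\alpha-\beta')+O(H/m)\bigr).
\end{equation}

Let $\Delta'$ be the determinant with the same index sets as $\Delta$, whose entries are the coefficients of $z^\kappa y^\beta$ in $F(\Theta_{p_0}(u+z),L(z)+y)$. In each factor, $\bx_p(\zeta)$ equals $\Theta_{p_0}(u+z)$ times an invertible series whose constant term has absolute value at most $e^{O(B^\varrho)}$. Together with \eqref{EqnSubst}, this shows that the rows of $\Delta$ arise from those of $\Delta'$ by a triangular matrix with diagonal entries at most $e^{O(\sigma HB^\varrho)}$. So $|\Delta|_v\le e^{O(MH/m)}|\Delta'|_v$.

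The row $(p,\kappa,\beta)$ of $\Delta'$ is the convergent sum
$$
\sum_{\kappa'\ge\kappa,\ \beta'\ge\beta}\binom{\kappa'}{\kappa}\binom{\beta'}{\beta}u^{\kappa'-\kappa}(-L(u))^{\beta'-\beta}\,\bigl(c_F(p_0,\kappa',\beta')\bigr)_F .
$$
By \eqref{Eqnu}, and since $R$ is bounded below,
\begin{align*}
\Bigl|\binom{\kappa'}{\kappa}u^{\kappa'-\kappa}\Bigr|_vR^{-|\kappa'|}&\le10^{-|\kappa'|}(20/R)^{|\kappa|}\le e^{-2|\kappa'|+O(H/m)},\\
\Bigl|\binom{\beta'}{\beta}L(u)^{\beta'-\beta}\Bigr|_v&\le e^{-\nu_vw\cdot(\beta'-\beta)+O(H/m)}.
\end{align*}
Expand $\Delta'$ by multilinearity in the rows. A term assigns a triple $(p_0,\kappa',\beta')$ to each row, and it vanishes unless these triples are distinct. By \eqref{EqnCauchy} and $\beta'\ge\beta$,
\begin{equation}\label{EqnExpand}
|\Delta'|_v\le M!\,e^{\varepsilon_vW+O(MH/m)}\sum\ \prod_{\text{rows}}e^{-2|\kappa'|-\nu_vw\cdot(\beta'-\beta)},
\end{equation}
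where the sum is over assignments of distinct triples.

Call a triple \emph{low} if $|\kappa'|\le\nu H$ and $w\cdot\beta'\le\theta'H$. The number of low triples is at most
$$
(1+o(1))\,B^{-t}\#\Sigma\,(\nu H)^n\frac{(\theta'H)^m}{m!\,w_1\cdots w_m},
$$
which is at most $M/m$ by \eqref{EqnFew}. Since $w\cdot\beta<\theta H$, a row whose triple is not low has
$$
|\kappa'|+\nu_vw\cdot(\beta'-\beta)\ge\nu_v(\theta'-\theta)H.
$$
The remaining factor $e^{-|\kappa'|}$, summed over all $(\kappa',\beta')$, contributes at most $2^n(H+1)^m=e^{o(H)}$ for each row. Inserting these bounds in \eqref{EqnExpand} proves \eqref{EqnSmall}.

\emph{Step 5: the product formula.} For $v\in T$, the places of $K'$ that agree with $v$ on $k$ have total weight at least $1/d_0$. As $\Delta^2\in k$, the bound \eqref{EqnSmall} holds at each of them, and its right side is negative for large $m$. The product formula and \eqref{EqnAll} give
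$$
-W=\sum_vn_v(\log|\Delta|_v-\varepsilon_vW)\le-MH\Bigl(\frac{\nu(\theta'-\theta)}{d_0}-O(1/m)\Bigr).
$$
By \eqref{EqnW}, $\nu(\theta'-\theta)\le d_0(1-\theta)+O(1/m)$. This contradicts \eqref{EqnGap} for large $m$.
\end{proof}

\subsection{Approximation of the identity}

\begin{proof}[Proof of Theorems \ref{ThmTori} and \ref{ThmAb}]
In both cases $\Gamma\subseteq A^t(K)$, with $t=1$ if $A$ is an abelian variety. Put $r_1=r+\varrho gt$. In both cases the assumption on $\nu$ reads
$$
\varrho\nu>d_0(\varrho gr_1/t+d).
$$
Take an infinite sequence of distinct solutions $\xi$. Their heights tend to infinity. Passing to a subsequence, we may assume that $\min\{\nu,\lambda_v(0,\xi)/\log^*h(\xi)\}$ converges for each $v\in T$. The limits add up to at least $\nu$. Discard the places with limit $0$. For each remaining $v$ choose $\nu_v>0$ smaller than $\varrho$ times the limit, in such a way that $\sum\nu_v>d_0(\varrho gr_1/t+d)$.

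Let $\widetilde\Gamma$ be the group of tuples $(u_v)_{v\in T}$ of $v$-logarithms of one and the same element of $\Gamma$. The kernel of $\widetilde\Gamma\to\Gamma$ is the period lattice if $\infty\in T$, and is zero otherwise. So $\widetilde\Gamma$ is free of rank at most $r_1$. Our solutions tend to the origin at each $v\in T$, so all but finitely many have a lift $\tilde\xi\in\widetilde\Gamma$ consisting of small logarithms.

Choose a subgroup of $\widetilde\Gamma$ of least rank $r'$ that contains infinitely many $\tilde\xi$. Fix a basis of it, and let $b\in\Z^{r'}$ be the coordinate vector of such a $\tilde\xi$. The norm of (A3), plus the archimedean norm of $u_\infty$ if $\infty\in T$, defines a norm on $\widetilde\Gamma\otimes\R$. Hence $\|b\|=O(h(\xi)^{1/\varrho})$.

By minimality, each proper subspace of $\Q^{r'}$ contains only finitely many of the vectors $b$. We can therefore choose inductively a subsequence $\xi_i$ whose vectors $b_i$ are in general position. Choose integers $w_i=\varrho^{-1}\log h(\xi_i)+O(1)$ with $\|b_i\|\le e^{w_i}$. For large $i$, the $v$-component of $\tilde\xi_i$ has norm at most $e^{-\nu_vw_i}$.

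The basis maps to $r'$ points of $A^t(K)$. For $1\le l\le t$, their $l$-th components form a point $\gamma^{(l)}\in A^{r'}(K)$, and the basis provides $v$-logarithms $u_v^{(l)}$ of it. The number $L_{b_i}(u_v^{(l)})$ is a coordinate of the $v$-component of $\tilde\xi_i$. So Proposition \ref{PropKey} forces a non-trivial relation $\sum_la_l\gamma^{(l)}=0$ over $\Z$. The $t$ components of every $\xi_i$ satisfy the same relation. This defines a proper algebraic subgroup of $A^t$, which is finite if $t=1$.
\end{proof}

\section{Varieties of arbitrary dimension}\label{SecMain}

If $f$ is a morphism defined at $P$, then it is Lipschitz near $P$ at each place, so
\begin{equation}\label{EqnLip}
\lambda_T(P,x)\le\lambda_T(f(P),f(x))+O(1)\qquad\text{when } f(x)\ne f(P).
\end{equation}
In each proof below, $Z$ is the union of $\supp(D)$ with the closures of the conjugates of the fibre of the relevant morphism through $P$.

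\subsection{The optimal coefficient}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemmaBetti} there are two cases.

Suppose first that $q(X)>0$. Over some number field $k$ there is a non-constant morphism $f$ from $X$ to a geometrically simple abelian variety $A$, with $f(P)=0$. We have $h(f(x))=O(h(x)+1)$. Theorem \ref{ThmAb} for $\Gamma=A(k)$ and \eqref{EqnLip} give $\lambda_T(P,x)<c\log^*h(x)+O(1)$ whenever $f(x)\neq0$, with $c$ independent of $T$.

Now suppose that $U$ has a non-constant unit. We may assume that there is $x_0\in U(\Q)$. The units $f$ with $f(x_0)=1$ form a free abelian group of finite rank. They are defined over a finite Galois extension $k/\Q$, whose group $\mathcal G$ acts on them. Choose a non-trivial $\mathcal G$-submodule $E$ of least rank $t$, with basis $f_1,\dots,f_t$, and put $F=(f_1,\dots,f_t):U_k\to\Gm^t$.

There is a finite set $S_0\subseteq M_\Q$ containing $\infty$ such that, for all $x\in U(\Q)$, the numbers $f_l(x)$ are units of $k$ outside the places above $S(x)\cup S_0$. Fix a finite set of primes $S$ and put $S'=S\cup S_0$. If $S(x)=S$, evaluation at $x$ is an element of
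$$
\Gamma_S=\operatorname{Hom}_{\mathcal G}(E,\Ocal_{k,S'}^\times)\subseteq\Gm^t(k),
$$
and this element is $F(x)$. By the unit theorem, $\Ocal_{k,S'}^\times\otimes\R$ embeds equivariantly in the permutation representation on the places above $S'$, hence in $\R[\mathcal G]^{\#S'}$. Since $\operatorname{Hom}_{\mathcal G}(E,\R[\mathcal G])$ has dimension $t$, the rank of $\Gamma_S$ is at most $t\,\#S'$.

The points $\xi=F(x)/F(P)$ with $S(x)=S$ thus lie in a finitely generated subgroup of $\Gm^t(k(P))$ of rank at most $t\,\#S'+1$. Theorem \ref{ThmTori} applies to this group with
$$
\nu=\#S+c,\qquad c=\#S_0+[k(P):\Q]+3 .
$$
We claim that only finitely many of these $\xi\neq1$ satisfy $\lambda_T(1,\xi)\ge\nu\log^*h(\xi)$. Otherwise infinitely many of them lie in the kernel of a non-trivial character. This character corresponds to some $f\in E-\{1\}$, which takes a single value at the corresponding points $x$. For two such points $x,x'$, the homomorphism $F(x)/F(x')\in\Gamma_S$ kills the $\mathcal G$-module generated by $f$. By minimality that module has finite index in $E$. So $F(x)/F(x')$ lies in the finite torsion subgroup of $\Gamma_S$, a contradiction.

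By the claim and \eqref{EqnLip}, all $x$ with $S(x)=S$ and $F(x)\ne F(P)$ satisfy
$$
\lambda_T(P,x)\le(\#S+c)\log^*h(\xi)+O_{S,T}(1).
$$
The poles of the $f_l$ lie on $D$. So on $U(\Q)$ we have $h(\xi)\le c'h_X(\Ocal(D),x)+O(1)\le c''h(x)+O(1)$, and either of these heights can replace $h(\xi)$. Only finitely many sets $S$ have $\sum_{p\in S}\log p$ below a given bound, so we obtain $\Psi$ by taking a maximum.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Proposition \ref{PropUniform}]
Let $f$ be the unit and let $e=[k:\Q]$. By Minkowski's theorem, each prime ideal $\mathfrak p$ of $k$ above $p$ contains an element $\pi_{\mathfrak p}\neq 0$ of height $O(\log p)$ such that $(\pi_{\mathfrak p})\mathfrak p^{-1}$ has bounded norm. Hence $f(x)$ lies in the group generated by a fixed finite set and the $\pi_{\mathfrak p}$ with $p\in S(x)$. Write $\omega=\omega(x)$ and $N=N(x)$. For $f(x)\neq f(P)$, Lemma \ref{LemmaEG} and \eqref{EqnLip} give
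$$
\lambda_v(P,x)<C_1^{\omega+1}(\log^*h_X(\Ocal(D),x))\prod_{p\in S(x)}(\log p)^e .
$$
For $\omega\ge1$ the product is at most $(N/\omega)^{e\omega}$. As in \cite{Pasten}, the bound $\omega\le(1+o(1))N/\log N$ shows that $O(\omega)+e\omega\log(N/\omega)\le(e+o(1))N\log\log N/\log N$ as $N\to\infty$.
\end{proof}

\subsection{\'Etale covers}

\begin{proof}[Proof of Theorem \ref{ThmCover}]
Let $P'\in V$ lie above $P$. Lemma \ref{LemmaBetti}, applied over $\Qbar$ to a smooth compactification of $V$, gives a non-constant morphism $f:V\to A$, where $A$ is $\Gm$ or a simple abelian variety. We may assume that $f(P')=0$. Choose a number field $k$ over which all these objects and the $2$-torsion points of $A$ are defined. To define $Z$ we use the image in $U$ of $f^{-1}(0)$.

It suffices to treat points $x$ that are $v$-adically close to $P$. The cover is a local analytic isomorphism at $P'$, so $x$ has a preimage $y\in V(\Qbar)$ with $\lambda_v(P,x)\le\lambda_v(0,f(y))+O(1)$. Since the cover is finite, $h(f(y))=O(h(x)+1)$.

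The field $K=k(y)$ has bounded degree. The cover extends to a finite \'etale morphism of models outside a fixed finite set $S_0$ of primes. Hence $K$ is unramified, and $y$ is integral, outside $S(x)\cup S_0$. It follows that $\log|\mathrm{disc}\,K|=O(N(x)+1)$. By Hermite's theorem, only finitely many $K$ occur when $N(x)$ is bounded.

If $A=\Gm$, then $f(y)$ lies in the group of $(S(x)\cup S_0)$-units of $K$, of rank $O(N(x)+1)$. Otherwise $f(y)\in A(K)$. The usual $2$-descent bounds the rank of $A(K)$ by $O(1+\dim_{\mathbb F_2}\mathrm{Cl}(K)[2])$. This is again $O(N(x)+1)$, because in bounded degree the class number is at most polynomial in the discriminant. Now apply Theorem \ref{ThmTori} with $t=1$, or Theorem \ref{ThmAb}, to each of the finitely many groups that arise for a given value of $N(x)$.
\end{proof}

\section{Remarks on optimality}\label{SecSharp}

\subsection{The coefficient}
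Take $X=\Pro^1$, $D=[0]+[\infty]$ and $P=1$. The following is the classical box principle bound.

\begin{proposition}\label{PropSharp}
Let $v\in M_\Q$ and let $S$ be a set of $s\ge2$ primes. Infinitely many $S$-units $x$ satisfy $\lambda_v(1,x)\ge(s-1)\log h(x)-O_{S,v}(1)$.
\end{proposition}
\begin{proof}
Let $B$ be a large integer. If $v=\infty$, two of the numbers $\sum_{p\in S}b_p\log p$ with $0\le b_p\le B$ differ by $O_S(B^{1-s})$. If $v$ is a prime, two of the integers $\prod_{p\in S-\{v\}}p^{b_p}$ with $0\le b_p\le B$ are congruent modulo the largest power of $v$ not exceeding $B^{s-1}$. In both cases we get an $S$-unit $x\ne1$ with $h(x)=O_S(B)$ and $\lambda_v(1,x)\ge(s-1)\log B-O_{S,v}(1)$. Now let $B\to\infty$.
\end{proof}

Thus \eqref{EqnMain} fails with coefficient $\omega(x)-2$, whatever $Z$ and $\Psi$ are. Taking for $S$ the first $s$ primes, with $s$ large, shows that \eqref{EqnIntro} fails with $1-\epsilon$ in place of $1+\epsilon$.

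\subsection{The additive term and the hypothesis}
In the same example, $x=(j+1)/j$ has $\lambda_\infty(1,x)=\log j+O(1)$ and $N(x)\le2\log(j+1)$. For almost all $j$ we have $\omega(x)\log h(x)=O((\log\log j)^2)$, by the theorem of Hardy and Ramanujan. So $\Psi$ must grow at least linearly.

Finally, some hypothesis on $U$ is necessary. For $U=\Aff^n\subseteq\Pro^n$, $P=0$ and a prime $v$, the integral points with $\lambda_v(0,x)\ge h(x)/2$ are Zariski dense, and they have $N(x)=0$.

\end{document}
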